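# A Local-Global Principle for the Fourier Coefficients of Exceptional Modular Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fourier coefficients of a quaternionic cusp form fall into classes indexed by imaginary quadratic fields. For groups of type $E_6$, $E_7$ and $E_8$ we prove, under local hypotheses, that a class chosen in advance contains a non-zero coefficient. In particular, a tempered level one eigenform on $E_8$ has non-zero coefficients over every imaginary quadratic field. We prove a similar theorem for holomorphic forms on $\mathrm{Spin}(2,m)$ with $m\geq5$ odd, and a local-global principle in all levels for $F_4$. For $E_n$ and $\mathrm{Spin}(2,m)$ the Fourier-Jacobi coefficients have half-integral weight, so central $L$-values are a possible obstruction. We exclude it by using forms modulo $2$ and a $2$-adic norm on the local representations at odd primes.

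## 1. Introduction

A non-zero modular form has many non-zero Fourier coefficients, but it is hard to say where they lie. The Hecke operators only relate coefficients whose discriminants differ by a square, so a whole square class could vanish. In this paper we show, for quaternionic modular forms on exceptional groups and under the hypotheses below, that this happens only for local reasons.

### 1.1. Quaternionic Modular Forms on $G$

Let $C$ be the composition algebra over $\mathbf Q$ whose norm is a sum of $1$, $2$, $4$ or $8$ squares, and let $J=H_3(C)$. Let $G$ be the simply connected cover of Pollack's group $G_J$ [P1]. It has type $F_4$, $E_6$, $E_7$ or $E_8$ respectively.

A quaternionic cusp form $\varphi$ of weight $\ell$ on $G$ has scalar Fourier coefficients $\Lambda_\varphi[w]$. They are indexed by the positive definite vectors $w$ in a rational space $W$ with a quartic form $Q$, and these vectors satisfy $Q(w)<0$.

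Let $\pi=\otimes_p\pi_p$ be an irreducible $G(\mathbf A_f)$-module of such forms. Throughout, $D$ is a positive square-free integer and $K=\mathbf Q(\sqrt{-D})$. We say that $K$ *occurs in $\pi$* if $\Lambda_\varphi[w]\neq0$ for some $\varphi\in\pi$ and some $w$ with $\mathbf Q(\sqrt{Q(w)})=K$. We say that $K$ *occurs in $\pi_p$* if the twisted Jacquet module of $\pi_p$ at such a $w$ is non-zero. The first condition implies the second for every $p$.

### 1.2. Prescribing the Field of the Discriminant

Zagier [Za] proved that a level one Siegel form of genus two is determined by its primitive coefficients. Saha [Sa] and Böcherer-Das [BD] showed that fundamental discriminants suffice; see [DS] for recent quantitative work. McGlade [McG] proved the analogue of Zagier's theorem for quaternionic forms on $\mathrm{Spin}(4,4)$. None of these results prescribes the field $K$.

Below, a *principal series* is an irreducible representation that is fully induced from a character of a Borel subgroup. The character may be ramified.

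**Theorem 1.1.** *Let $G$ have type $E_6$, $E_7$ or $E_8$. In type $E_6$, assume $D\not\equiv1\pmod 8$. Suppose that $\pi_p$ is a principal series at every odd prime $p$ where $\pi$ or $K$ ramifies. Then $K$ occurs in $\pi$ if and only if it occurs in $\pi_2$.*

**Corollary 1.2.** *Let $\varphi$ be a linear combination of level one cuspidal quaternionic eigenforms of weight $\ell$ on $E_8$, each tempered at the primes dividing $2D$. If $\Lambda_\varphi[w]=0$ whenever $-Q(w)/D$ is a rational square, then $\varphi=0$.*

Type $F_4$ is easier, and needs no hypothesis on $\pi$.

**Theorem 1.3.** *Let $G$ have type $F_4$. Then $K$ occurs in $\pi$ if and only if it occurs in $\pi_p$ for every prime $p$ which divides $2D$ or at which $\pi$ ramifies.*

The two cases differ in the parity of $\dim J$. The Fourier-Jacobi coefficients of $\varphi$ are elliptic modular forms of weight $\ell+1-\frac12\dim J$ [P2], which is half-integral in type $E_n$. By Waldspurger's theorem [Wa], an eigenform of half-integral weight loses a whole square class of coefficients when a twisted central $L$-value vanishes. We must show that this does not happen for all the Fourier-Jacobi coefficients at once.

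### 1.3. Holomorphic Modular Forms on Orthogonal Groups

Let $V_0$ be a positive definite rational quadratic space of odd dimension $m-2\geq3$, containing a lattice that is self-dual at all odd primes. Let $G'$ be the spin group of the sum of $-V_0$ and two hyperbolic planes. Holomorphic forms on $G'$ have coefficients $A_F[T]$, indexed by vectors $T$ in a Lorentzian space $(V_1,q)$.

**Theorem 1.4.** *Let $\rho$ be an irreducible $G'(\mathbf A_f)$-module of scalar holomorphic cusp forms of integral weight. Suppose that $\rho_p$ is unramified for all odd $p$, and is a principal series for all odd $p\mid D$. Suppose that $V_0\oplus\langle D\rangle$ is isotropic over $\mathbf Q_2$, which is automatic if $m\geq7$. If $\rho_2$ has a non-zero twisted Jacquet module at a vector of norm $D$, then $A_F[T]\neq0$ for some $F\in\rho$ and some $T$ with $q(T)\in D\mathbf Q^{\times2}$.*

The proof runs as follows. If the square class of $D$ vanishes, then a theorem of Nicolas and Serre forces $\prod_{p\mid D,\,p\neq2}T(p^2)$ to be divisible by $2$ on the relevant Fourier-Jacobi coefficients. The $2$-adic size of the Fourier coefficients defines an invariant norm on $\otimes_{p\mid D,\,p\neq2}\rho_p$. Powers of the Hecke operator therefore give vectors that tend to zero in this norm. However, a bounded Whittaker functional has constant absolute value on suitable translates of these vectors.

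The use of the Nicolas-Serre theorem in half-integral weight follows Jin [Jin], and the preprint [Pr] uses it to study coefficients in a fixed square class. Lemma 3.1 is a variant of their arguments.

**Remark 1.5.** Our method does not cover $G_2$ or $\mathrm{Spin}(4,4)$. There the stabilizer of $w$ is finite or a torus, and strong approximation is not available. We also do not claim that the principal series hypothesis is the weakest possible. In Theorem 1.4 it excludes the theta lifts from $\widetilde{\mathrm{SL}}_2$, for which the square class of $D$ is governed by a single $L$-value.

### 1.4. The Structure of the Paper

Section 2 treats orbits in $W$ and proves a lemma on Jacobi groups. Section 3 concerns the $2$-adic properties of holomorphic forms. Section 4 proves a primitivity theorem on $G$ and deduces Theorem 1.3. Theorem 1.4 is proved in Section 5, and Theorem 1.1 and Corollary 1.2 in Section 6.

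## 2. Algebraic Preliminaries

### 2.1. Standard Notation

We use the standard character of $\mathbf A/\mathbf Q$, and write $\mathbf A_f^p$ for the finite adeles away from $p$. Rational points act on forms through their finite components. A spherical vector is written $v^0$. We freely use strong approximation and the Hasse principle for simply connected groups [PR].

Let $\Omega$ be a compact open set of characters of a unipotent group over $\mathbf Q_p$, or a product of such sets. We write $e_\Omega$ for a convolution operator on that group which multiplies the $\xi$-th Fourier coefficient by $1_\Omega(\xi)$.

### 2.2. The Heisenberg Parabolic Subgroup

We follow [P1, P2]. Let $P=MN$ be the Heisenberg parabolic subgroup, $Z$ the center of $N$, and $M^1$ the derived group of $M$. These groups have natural models over $\mathbf Z[1/2]$. The characters of $N$ are indexed by $W=\mathbf Q\oplus J\oplus J\oplus\mathbf Q$, and $M^1$ preserves
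$$Q(a,b,c,d)=(ad-(b,c))^2+4aN_J(c)+4dN_J(b)-4(b^\#,c^\#).$$
For $x\in J$, the group $M^1$ contains the element
$$n(x)(a,b,c,d)=\big(a,\ b+ax,\ c+b\times x+ax^\#,\ d+(c,x)+(b,x^\#)+aN_J(x)\big),$$
and the element $n^\vee(x)$ obtained by reversing the order of the four coordinates. The Levi subgroup of $M^1$ that preserves the four summands can perform elementary Hermitian row and column operations on $b$. It can also scale $b$, or multiply one entry of a diagonal $b$ by a square.

Let $\mathrm{SL}_2\subset G$ be the subgroup attached to the root vector $E_{12}$, and put $\alpha(t)=\mathrm{diag}(t,t^{-1})$. Then $M=M^1\rtimes\alpha(\mathbf G_m)$, and
$$\alpha(t)(a,b,c,d)=(ta,b,t^{-1}c,t^{-2}d).$$
Put $w_n=(0,1,0,-n)$, so that $Q(w_n)=-4n$. For $n>0$, the real positive definite vectors with $Q=-4n$ form the orbit $M^1(\mathbf R)w_n$ [W, P1].

**Lemma 2.1.** *Let $w\in W(\mathbf Q)$ be positive definite, with $Q(w)=-4n$.*

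1. *We have $w\in M^1(\mathbf Q)w_n$.*
2. *If $H$ is the stabilizer of $w_n$ in $M^1$, then $H(\mathbf Q)$ is dense in $H(\mathbf A_f^2)$.*
3. *If $w=(0,b,c,d)$, then $N_J(b)\neq0$.*

*Proof.* The variety $Q=-4n$ is $M^1/H$, and $H$ is simply connected of type $A_2$, $2A_2$, $A_5$ or $E_6$ [SK]. The Hasse principle gives (1).

If $C=\mathbf Q$, then $H$ is a special unitary group in three variables. Otherwise it contains a group isogenous to $\mathrm{Aut}(J)^\circ$, which is isotropic over $\mathbf Q_2$ and lies in no proper normal subgroup. In both cases every $\mathbf Q$-simple factor of $H$ is isotropic at $2$. This gives (2).

Let $w^\flat$ be the symplectic gradient of $Q$ at $w$. The complex span of $w$ and $w^\flat$ contains a vector $(1,-z,z^\#,-N_J(z))$ with $z$ in the tube domain of $J$. Indeed, this holds for $w_n$ with $z=i\sqrt n$, and the property is $M^1(\mathbf R)$-invariant. When $a=0$, the first coordinate of $w^\flat$ is a multiple of $N_J(b)$. This gives (3). ∎

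### 2.3. Orbits at an Odd Prime

Let $p$ be odd and $w\in W(\mathbf Z_p)$. Let $r_p(w)$ be the largest rank of $b$ among the $M^1(\mathbf F_p)$-translates of $w\bmod p$ that have the shape $(0,b,c,d)$.

Say that $b\in J(\mathbf Z_p)$ has *type $r$* if its reduction is diagonal with exactly the first $r$ entries non-zero. Put $J_0=0$. Let $J_1\subset J$ be the lower right $2\times2$ block, and let $J_2$ be the sum of $J_1$ and the $(1,3)$ entry. If $b$ has type $r\leq2$, then the form $x\mapsto(b,x^\#)$ is unimodular on $J_r(\mathbf Z_p)$.

**Lemma 2.2.**

1. *If $w\not\equiv0\pmod p$, then $r_p(w)\geq1$.*
2. *The map $M^1\times\mathbf G_a\to W$, $(g,n)\mapsto gw_n$, is smooth over $\mathbf Z[1/2]$. If $r_p(w)=3$, then $w\in M^1(\mathbf Z_p)w_n$ for some $n\in\mathbf Z_p$.*
3. *If $w$ is rational and positive definite, there is $\gamma\in M^1(\mathbf Q)\cap M^1(\mathbf Z_p)$ such that $\gamma w=(0,b,c,d)$ with $b$ of type $r_p(w)$.*
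4. *Suppose $w=(0,b,c,d)$, where $b$ has type $r\leq2$, $(c,J_r)=0$ and $d\in\mathbf Z_p^\times$. Then $r_p(w)>r$.*

*Proof.* (1) Work modulo $p$. After applying some $n(x)$ or $n^\vee(x)$ we have $b\neq0$. Diagonalize $b$ so that $b_{11}\neq0$. A suitable $n^\vee(te_{11})$ then kills $a$ without changing $b_{11}$.

(2) We check that the differential at $(1,n)$ is surjective. The parameter $n$ gives the $d$-direction. The elements $n(x)$ give the $c$-directions, since $x\mapsto1\times x$ is invertible over $\mathbf Z[1/2]$. The Levi subgroup then gives the $b$-directions, and $n^\vee(x)$ gives the $a$-direction.

If $r_p(w)=3$, reduce modulo $p$ to the case $a=0$, with $b$ diagonal and invertible. Scale $b$ so that its determinant is a square, move it to $1$, and kill $c$ by some $n(x)$. Hensel's lemma completes the proof.

(3) Dividing by a power of $p$, we may assume $r_p(w)\geq1$. By approximation we can reach the required shape modulo $p$. Then kill $a$ by $n^\vee(te_{11})$, with $t$ rational and divisible by $p$.

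(4) For $r=0$ use (1). Otherwise work modulo $p$, and let $y\in J$ be supported on the $(1,2)$ entry. Since $c_{33}=0$, we have
$$n^\vee(y)w=(0,b',*,*),\qquad b'=b+c\times y+dy^\#.$$
The entry $b'_{33}=-(c,y)-d\,n_C(y_{12})$ is non-zero for a suitable $y$. If $r=1$, then $b'_{11}=b_{11}$ and $b'_{13}=0$, so $b'$ has rank at least $2$. If $r=2$, then $b'=b+b'_{33}e_{33}$ has rank $3$. ∎

### 2.4. Jacobi Groups

Let $\mathcal J=\mathrm{SL}_2\ltimes\mathcal H(L)$ be the Jacobi group of a non-degenerate rational quadratic space $(L,q)$. Let $\phi$ be a smooth function on $\mathcal J(\mathbf Q)\backslash\mathcal J(\mathbf A)$ with the standard central character. Its Fourier coefficients $\phi_{c,d}$ are indexed by $L^*\times\mathbf Q$, and we regard them as functions on $\mathcal J(\mathbf R)$. An element $x\in L$ acts on the indices by
$$(c,d)\mapsto\big(c+(x,\cdot),\ d+c(x)+q(x)\big).$$

Let $p$ be odd, and let $L_1\perp L_2$ be a lattice in $L\otimes\mathbf Q_p$ with $L_1$ unimodular and $L_2\neq0$. A unique $x\in L_1\otimes\mathbf Q_p$ moves $(c,d)$ to an index $(c',d')$ with $c'(L_1)=0$. Put $d^{\rm red}=d'$.

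**Lemma 2.3.** *Suppose that $\phi$ is fixed by $\mathrm{SL}_2(\mathbf Z_p)\ltimes\mathcal H(L_1\perp L_2)$ and that $\phi_{c_0,d_0}\neq0$. Then every neighborhood $\Omega$ of $(c_0,d_0)$ over $\mathbf A_f^p$ contains a $p$-integral index $(c,d)$ with $\phi_{c,d}\neq0$ and $d^{\rm red}\in\mathbf Z_p^\times$.*

*Proof.* Take $\Omega$ compact open and replace $\phi$ by $e_\Omega\phi\neq0$. By the Stone-von Neumann theorem, the $\mathcal J(\mathbf Q_p)$-module generated by $\phi$ is $\omega_1\otimes\mathcal V$. Here $\omega_1$ is the Weil representation of $L_1\otimes\mathbf Q_p$, and $\widetilde{\mathrm{SL}}_2(\mathbf Q_p)\ltimes\mathcal H(L_2\otimes\mathbf Q_p)$ acts on $\mathcal V$. We have $\phi=v^0\otimes\phi_2$, where $\phi_2$ is fixed by $\mathrm{SL}_2(\mathbf Z_p)\ltimes\mathcal H(L_2)$.

Acting on the factor $\mathcal V$, the matrix $\left(\begin{smallmatrix}1&1/p\\0&1\end{smallmatrix}\right)$ multiplies $\phi_{c,d}$ by the additive character of $\pm d^{\rm red}/p$. If the conclusion fails, it fixes every coefficient, and hence fixes $\phi$ by strong approximation. The stabilizer of $\phi_2$ then contains a lift of every element of $\mathrm{SL}_2(\mathbf Q_p)$. It also contains $\mathcal H(L_2)$, whose conjugates generate $\mathcal H(L_2\otimes\mathbf Q_p)$. This contradicts the non-triviality of the central character. ∎

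## 3. Preliminaries on Holomorphic Modular Forms

Fix an isomorphism $\mathbf C\simeq\overline{\mathbf Q}_2$, and let $|\cdot|$ be the resulting absolute value, with $|2|=1/2$. For an elliptic cusp form $f$, let $\|f\|$ be the supremum of the absolute values of its coefficients. We use the following form of the $q$-expansion principle [DR, VII, §3].

**(Q)** *On elliptic cusp forms of integral weight and all levels, $\|\cdot\|$ is finite, and it is invariant under $\mathrm{SL}_2(\mathbf Q_p)$ for odd $p$.*

The reference gives invariance under $\mathrm{SL}_2(\mathbf Z_p)$. Upper unipotent matrices multiply the coefficients by roots of unity, and together these generate $\mathrm{SL}_2(\mathbf Q_p)$.

### 3.1. Half-Integral Weight Modulo $2$

Let $D_0$ be the odd part of $D$, and put $\mathbf T=\prod_{p\mid D_0}T(p^2)$. In weight $\kappa+\frac12$ with a character $\chi$ satisfying $\chi^2=1$, the $n$-th coefficient of $T(p^2)g$ is
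$$c(p^2n)+\chi(p)\left(\tfrac{(-1)^\kappa n}{p}\right)p^{\kappa-1}c(n)+p^{2\kappa-1}c(n/p^2).\tag{3.1}$$

**Lemma 3.1.** *Fix $s\geq2$ and $j\geq0$. Let $\mathcal E$ be the space of $g\in S_{\kappa+1/2}(\Gamma_0(2^s),\chi)$ which are supported on $2^j(D_0+8\mathbf Z)$ and satisfy $c(2^jD_0r^2)=0$ for all integers $r$. Then $\|\mathbf T^\nu g\|\leq2^{-\nu}\|g\|$ for all $g\in\mathcal E$ and $\nu\geq0$.*

*Proof.* The space $\mathcal E$ is stable under $\mathbf T$. By [SS] it has a basis with coefficients in $\mathbf Z$, which we may choose linearly independent modulo $2$. So it suffices to show that $\mathbf Tg\equiv0\pmod2$ when $g\in\mathcal E$ has integer coefficients.

Multiplying by powers of $\theta(\tau)$ and $\theta(2\tau)$, which are both $1$ modulo $2$, we obtain a form of even weight, trivial character and $2$-power level. By [Se, Théorème 5.4], the reduction of $g$ is therefore a polynomial in $\delta=\Delta\bmod2$. It equals $f^{2^j}$, where $f$ is supported on $D_0+8\mathbf Z$ and lies in the span $\mathcal F$ of the odd powers of $\delta$.

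The integral weight operators $T_p$, for odd $p$, preserve $\mathcal F$. By [NS, Théorème 6.1], $T_3$ and $T_5$ are locally nilpotent on $\mathcal F$, with common kernel $\{0,\delta\}$. Hence a non-zero element of $\mathcal F$ has a non-zero coefficient at some $3^a5^b$.

Consider $f'=T_{D_0}f$. It is supported on $1+8\mathbf Z$, and $3^a5^b$ lies in this class only if it is a square. The coefficient of $f'$ at an odd square $r^2$ is
$$\sum_{e\mid\gcd(D_0,r)}c\big(2^jD_0(r/e)^2\big)=0.$$
Thus $f'=0$. Finally, (3.1) shows that $T(p^2)$ reduces to $T_p^2$ modulo $2$. So $\mathbf Tg$ reduces to $(T_{D_0}f')^{2^j}=0$. ∎

### 3.2. Modular Forms on $G'$

Write $V_1=\{(b,c,n):b,n\in\mathbf Q,\ c\in V_0\}$, with $q(b,c,n)=bn-q_0(c)$, and put $T_n=(1,0,n)$. Let $N'$ be the group of translations of the tube domain, and let $L'=\mathrm{Spin}(V_1)$. A cusp form of weight $k$ has an expansion
$$F=\sum_{T=(b,c,n)}A_F[T]\,e^{2\pi i(b\tau'+(c,z)+n\tau)}=\sum_b\phi_b(\tau,z)e^{2\pi ib\tau'}.$$
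For $\gamma\in L'(\mathbf Q)$ we have $A_{\gamma F}[\gamma T]=A_F[T]$.

The Jacobi group $\mathrm{SL}_2\ltimes\mathcal H(V_0)$ is a subgroup of $G'$. We again write $\alpha(t)$ for its diagonal element, so that $\alpha(t)(b,c,n)=(b,t^{-1}c,t^{-2}n)$. The function $f_b(F)=\phi_b(\tau,0)$ is an elliptic cusp form of weight $k$, and $F\mapsto f_b(F)$ commutes with $\mathrm{SL}_2(\mathbf A_f)$.

The next fact is known from the theory of Shimura varieties. We include a direct proof, in the spirit of the reduction argument of [P2].

**Lemma 3.2.** *For every cusp form $F$ on $G'$, the numbers $|A_F[T]|$ are bounded.*

*Proof.* By reduction theory, $B(X)=\sup\{|A_F[T]|:q(T)\leq X\}$ is finite. Fix $b$, and consider the forms $f_b(uF)$ with $u\in\mathcal H(V_0\otimes\mathbf Q_3)$. They are the specializations of $\phi_b$ at torsion points.

Their coefficients are sums of the $A_F[b,c,n]$ multiplied by roots of unity, and $A_F[T]$ contributes only to exponents at least $q(T)/b$. Conversely, by finite Fourier inversion, each $A_F[b,c,n]$ is a $\mathbf Z[1/3,\mu_{3^\infty}]$-linear combination of their coefficients.

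Choose a principal congruence subgroup $\Gamma\subset\mathrm{SL}_2(\mathbf Z)$ whose closure fixes $F$. The $\Gamma$-translates $f_1,\dots,f_h$ of a non-zero $f_b(uF)$ are forms of the same kind. They are also translates by $\mathrm{SL}_2(\mathbf Z_3)$, so they have the same norm by (Q). Their product has weight $kh$ on $\Gamma$. By Sturm's theorem [St], some $f_i$ attains its norm at an exponent at most $C_1=k[\mathrm{SL}_2(\mathbf Z):\Gamma]/12$. Hence
$$|A_F[b,c,n]|\leq B(C_1b).$$

By reduction theory again, every coefficient $A_F[T]$ equals a coefficient of one of finitely many $L'(\mathbf Q)$-translates of $F$, at an index of the same norm with $b\ll q(T)^{1/2}$. Applying the inequality to these translates gives $B(X)\leq B(C_2X^{1/2})$. So $B$ is bounded. ∎

## 4. A Primitivity Theorem for Modular Forms on $G$

### 4.1. The Fourier Expansion

For $v\in\pi$, the restriction to $G(\mathbf R)$ of the constant term of $v$ along $Z$ is $\sum_w\Lambda_v[w]\mathcal W_w$. The sum runs over positive definite $w$, and $\mathcal W_w(1)\neq0$ [P1]. The functional $v\mapsto\Lambda_v[w]$ factors through the twisted Jacquet modules $(\pi_p)_w$. For $\gamma\in M(\mathbf Q)$, the number $\Lambda_{\gamma v}[\gamma w]$ is a non-zero multiple of $\Lambda_v[w]$.

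Let $U\supset U_2\supset U_3$ be the lower central series of the unipotent radical of the three-step parabolic subgroup in [P2, §5]. The group $\mathrm{SL}_2$ acts on $U_3\simeq\mathbf G_a^2$ by the standard representation. The restriction of $w=(a,b,c,d)$ to $U_3$ is the character $(a,0)$, whose second entry refers to $Z$.

Suppose $N_J(b)\neq0$. The $(0,b)$-th coefficient of $v$ along $U_2$ restricts to a function $\phi$ on the Jacobi group of $(J,(b,x^\#))$. Moreover, $\phi_{c,d}\neq0$ if and only if $\Lambda_v[0,b,c,d]\neq0$.

### 4.2. The Primitivity Theorem

The second step of the next proof iterates the Fourier-Jacobi argument of [Za] and [McG].

**Proposition 4.1.** *Let $S\ni2$ be a finite set of primes, and let $v=\otimes v_p\in\pi$ be spherical outside $S$. For each $p\in S$, suppose that $v_p$ has non-zero image in $(\pi_p)_{w_{n_p}}$, where $n_p\in\mathbf Q_p^\times$. Then*
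$$\Lambda_{g\alpha(t)v}[w_n]\neq0$$
*for some $g\in M^1(\mathbf Q_2)$, some $t\in\prod_{p\in S}\mathbf Z_p^\times$, and some rational $n>0$ lying in $n_p\mathbf Q_p^{\times2}$ for every $p\in S$.*

*Proof.* By Lemma 2.2(2), $w_{n_p}$ has a compact open neighborhood $\Omega_p$ consisting of vectors $hw_n$, where $h\in M^1(\mathbf Q_p)$ fixes $v_p$ and $n\in n_p\mathbf Q_p^{\times2}$. Put $\Omega=\prod_{p\in S}\Omega_p$.

*Step 1: a coefficient with the right behavior at $S$.* Put $v'=n^\vee(e_{11})e_\Omega v$. The first coordinate of $n^\vee(e_{11})w_{n_p}$ is $1$. So for $p\in S$, the vector $v'_p$ has non-zero image in the twisted Jacquet module of $U_3$ at $(1,0)$. Thus $e_\Xi v'\neq0$ for every $S$-adic neighborhood $\Xi$ of $(1,0)$.

By strong approximation, $e_\Xi v'$ is non-zero on $G(\mathbf R)$. Hence $v'$ has a $U_3$-coefficient which is non-zero on $G(\mathbf R)$, at a rational character $\xi$ arbitrarily close to $(1,0)$. Choose $\gamma\in\mathrm{SL}_2(\mathbf Q)$ such that $\gamma\xi$ is trivial on $Z$, with $\gamma$ so close to $1$ at $S$ that these components fix $v'$. Then $\Lambda_{\gamma v'}[w]\neq0$ for some $w$.

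The Iwasawa decomposition outside $S$ gives $\gamma v'\in P(\mathbf A_f)e_\Omega v$. Strong approximation for $M^1$ gives
$$M(\mathbf A_f)e_\Omega v=M(\mathbf Q)\alpha(\widehat{\mathbf Z}^\times)e_\Omega v.$$
So there are $t$ and $w\in\alpha(t)\Omega$ with $\Lambda_{\alpha(t)v}[w]\neq0$. Replace $(v,\Omega)$ by $(\alpha(t)v,\alpha(t)\Omega)$. The elements of $\Omega_p$ still have the form described above.

*Step 2: making $r_p(w)=3$ outside $S$.* The vector $w$ is integral outside $S$, and $r_p(w)=3$ for almost all $p$ by Lemma 2.1(1). Suppose $r=r_p(w)<3$ for some $p\notin S$. Write $\gamma w=(0,b,c_0,d_0)$ as in Lemma 2.2(3). Then $N_J(b)\neq0$ by Lemma 2.1(3).

Let $S'$ be a finite set of primes, not containing $p$, which contains $S$ and every other prime where $\gamma$ is not integral or $N_J(b)$ is not a unit. Apply Lemma 2.3 to the $(0,b)$-th coefficient of $\gamma v$, with $L_1=J_r(\mathbf Z_p)$. We obtain $w'=\gamma^{-1}(0,b,c,d)$, arbitrarily close to $w$ at $S'$, with $\Lambda_v[w']\neq0$ and $d^{\rm red}$ a unit.

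Lemma 2.2(4) gives $r_p(w')>r$. The ranks at the primes of $S'\setminus S$ are unchanged, and $w'\in\Omega$. At the remaining primes $N_J(b)$ is a unit, so the rank is $3$. After finitely many repetitions, $r_p(w)=3$ for all $p\notin S$.

*Step 3: moving $w$ to $w_n$.* Put $n=-Q(w)/4$. For each odd $p$, an element of $M^1(\mathbf Q_p)$ which fixes $v_p$ carries $w$ to $w_n$. For $p\in S$ this follows from the choice of $\Omega$, and for $p\notin S$ from Lemma 2.2(2). By Lemma 2.1(1) and (2), there is $\gamma\in M^1(\mathbf Q)$ with $\gamma w=w_n$, all of whose odd components fix $v$. Take $g=\gamma_2$. ∎

### 4.3. The Case of $F_4$

*Proof of Theorem 1.3.* Let $S$ be the set of primes in the statement, and suppose that $K$ occurs in $\pi_p$ for all $p\in S$. Proposition 4.1 gives $v$, spherical outside $S$, with $\Lambda_v[w_n]\neq0$ and $n\in D\mathbf Q_p^{\times2}$ for all $p\in S$.

Let $h$ be the Fourier-Jacobi coefficient of $v$ for $b=1$ and a Schwartz function $\Phi$ on $J(\mathbf A)$. Since $\dim J=6$, it is a cusp form on $\mathrm{SL}_2(\mathbf A)$. Its $n$-th Whittaker coefficient is an integral of translates of the $w_n$-th coefficient of $v$ against $\Phi$ [P2, §5.1]. Take $\Phi$ spherical outside $S$, and concentrated near $0$ at $S$ and at infinity. Then this integral is non-zero.

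The closed span of the translates of $h$ therefore contains an irreducible cuspidal $\sigma$, unramified outside $S$, with a non-zero $n$-th Whittaker coefficient. Every local component of $\sigma$ is generic for the $D$-th character. At $S$ and at infinity this holds because $n/D$ is a square. Elsewhere it holds because $D$ is a unit.

By [LL] and multiplicity one [Ra], a cuspidal representation of $\mathrm{SL}_2$ that is everywhere locally generic for a character is globally generic for it. So the $D$-th Whittaker coefficient of $h$ is not identically zero, and $K$ occurs in $\pi$. ∎

## 5. The Non-Vanishing Theorem on $G'$

Let $S$ be a finite set of odd primes containing the prime divisors of $D_0$. Let $\mathcal T$ be the set of $T\in V_1(\mathbf Q)$ such that $q(T)\in D\mathbf Q_2^{\times2}$, and such that $T$ is integral and primitive at every odd prime outside $S$.

**Proposition 5.1.** *Let $\rho$ be an irreducible module of holomorphic cusp forms of weight $k$ on $G'$. Suppose that $\rho_p$ is unramified for all odd $p$ and is a principal series for $p\in S$, and that $V_0\oplus\langle D\rangle$ is isotropic over $\mathbf Q_2$. Suppose that some $F\in\rho$, spherical outside $S\cup\{2\}$, has a non-zero coefficient in $\mathcal T$. Then $A_{F'}[T_n]\neq0$ for some $F'\in\rho$ and some $n\in D\mathbf Q^{\times2}$.*

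We prove this in three lemmas. Put $\rho_S=\otimes_{p\in S}\rho_p$ and $G'_S=\prod_{p\in S}G'(\mathbf Q_p)$. We may assume that $F$ is a pure tensor, with component $v_2$ at $2$. We omit the spherical factors outside $S\cup\{2\}$ from the notation.

### 5.1. An Invariant Norm

For $u\in\rho_S$, define
$$\|u\|=\sup\big\{|A_{\alpha(t)v_2\otimes u}[T]|:\ t\in1+4\mathbf Z_2,\ T\in\mathcal T\big\}.$$
There are finitely many vectors $\alpha(t)v_2$, so this is finite by Lemma 3.2.

By strong approximation, an element of $L'(\mathbf Q_p)$ with $p\in S\cup\{2\}$ merely permutes the coefficients indexed by $\mathcal T$. Put $\mathcal B=L'(\mathbf Q_2)\alpha(1+4\mathbf Z_2)v_2$. This set is stable under $\alpha(1+4\mathbf Z_2)$, and
$$|A_{v\otimes u}[T]|\leq\|u\|\qquad(v\in\mathcal B,\ T\in\mathcal T).\tag{5.1}$$

**Lemma 5.2.** *The function $\|\cdot\|$ is a $G'_S$-invariant norm on $\rho_S$.*

*Proof.* Let $p\in S$. The group $G'(\mathbf Q_p)$ is generated by $L'(\mathbf Q_p)$ and $\mathrm{SL}_2(\mathbf Q_p)$, and we have dealt with the first. Let $g\in\mathrm{SL}_2(\mathbf Q_p)$, $F=\alpha(t)v_2\otimes u$ and $T=(b,c,n)\in\mathcal T$.

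Choose a compact open neighborhood $\Omega$ of $T$ in $V_1(\mathbf A_f^p)$ with the following two properties.

- Every rational point of $\Omega$ with first coordinate $b$ lies in $\mathcal T$. This is possible because $b$ is a unit at almost all primes.
- $T$ is the only point $(b,*,n)$ of $\Omega$ at which $gF$ can have a non-zero coefficient. This is possible because $V_0$ is definite.

Then $A_{gF}[T]$ is a coefficient of $f_b(e_\Omega gF)=g\,f_b(e_\Omega F)$. By (Q),
$$|A_{gF}[T]|\leq\|f_b(e_\Omega F)\|\leq\|u\|.$$
This proves invariance. The kernel of $\|\cdot\|$ is thus a submodule of $\rho_S$. It is proper by hypothesis, so it is zero. ∎

### 5.2. A Lower Bound from the Whittaker Model

Define $\kappa$ by $\kappa+\frac12=k-\frac12\dim V_0$. For $p\mid D_0$, let $p^*=\pm p$ be congruent to $1$ modulo $4$, and let $U_p$ be the operator $(p^*)^k\alpha(p^*)$ on $\rho_p$. Put
$$x_\nu=\prod_{p\mid D_0}\big(U_p^2+p^{2\kappa-1}\big)^\nu v^0\in\rho_S.$$

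The map $(h,n)\mapsto hT_n$ from $L'\times\mathbf G_a$ to $V_1$ is submersive at $(1,0)$. So $T_0$ has a compact open $S$-adic neighborhood $\Omega_\nu$ consisting of vectors $hT_n$, where $h$ fixes $x_\nu$ and $n$ is integral. Put $u_\nu=e_{\Omega_\nu}x_\nu$.

**Lemma 5.3.** *There is a constant $c>0$ such that $\|u_\nu\|\geq c$ for all $\nu$.*

*Proof.* For $p\in S$ the group $G'$ is split. Choose a Borel subgroup containing $N'$, for which $\alpha$ is the coroot of the highest root. Its unipotent radical $N''$ has an unramified generic character $\xi$ whose restriction to $N'$ is the character indexed by $T_0$. Let $\lambda$ be the corresponding Whittaker functional on $\rho_S$. By [CS] we may normalize it so that $\lambda(v^0)=1$.

We first show that $\lambda$ is bounded (compare [Vi]). A smooth functional $u^\vee$ factors through averaging over a product of open pro-$p$ groups. This averaging does not increase the norm, and its image is finite dimensional. On the image, the norm is a supremum of absolute values of linear forms, finitely many of which span the dual. So $u^\vee$ is bounded.

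By [LM, Proposition 2.3], there is a smooth $u^\vee$ such that $\lambda(u)$ is the integral of $\xi(h)^{-1}u^\vee(hu)$ over any sufficiently large compact open subgroup of $N''$. Such an integral is a finite sum with coefficients of absolute value at most $1$. Hence $|\lambda(u)|\leq C\|u\|$ for a constant $C$.

Now put $U=\prod_{p\mid D_0}U_p$. It is an isometry, and $\alpha$ fixes $T_0$. Therefore
$$\lambda(U^{-2\nu}u_\nu)=\lambda(U^{-2\nu}x_\nu)=\lambda\Big(\prod_{p\mid D_0}\big(1+p^{2\kappa-1}U_p^{-2}\big)^\nu v^0\Big)=1,$$
because a spherical Whittaker function vanishes off the dominant cone. Thus $\|u_\nu\|\geq1/C$. ∎

### 5.3. An Upper Bound from Forms Modulo $2$

**Lemma 5.4.** *Suppose that $A_F[T_n]=0$ for all $F\in\rho$ and all $n\in D\mathbf Q^{\times2}$. Then $\|u_\nu\|\leq2^{-\nu}\|v^0\|$.*

*Proof.* We must bound $A_{\alpha(t)v_2\otimes x_\nu}[T]$ for $T\in\mathcal T\cap\Omega_\nu$ in the positive cone. Put $n=q(T)$, which lies in $\mathbf Z[1/2]$.

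*Reduction to index one.* The stabilizer of $T_n$ in $L'$ is $\mathrm{Spin}(V_0\oplus\langle n\rangle)$. It is simply connected, so $T\in L'(\mathbf Q)T_n$. It also satisfies strong approximation with respect to the prime $2$, since $V_0\oplus\langle n\rangle$ is isotropic there.

At odd $p\notin S$, the primitive vectors $T$ and $T_n$ are equivalent under $L'(\mathbf Z_p)$. At $S$ they are equivalent under the stabilizer of $x_\nu$. As in Step 3 of Proposition 4.1, our coefficient equals $A_{v\otimes x_\nu}[T_n]$ for some $v\in\mathcal B$.

*Reduction to a quadratic character.* Choose $s\geq2$ such that $\alpha(1+2^s\mathbf Z_2)$ fixes $v$. Let $e$ be the operator at $2$ which retains the coefficients whose last coordinate lies in $n(1+2^{s+1}\mathbf Z_2)$. Put
$$v'=\sum_{t\in(1+4\mathbf Z_2)/(1+2^s\mathbf Z_2)}\alpha(t)\,e\,v.$$
This vector is fixed by $\alpha(1+4\mathbf Z_2)$. The summands are supported on disjoint sets of last coordinates, whose union is $n(1+8\mathbf Z_2)$. Hence
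$$A_{v'\otimes x_\nu}[T_n]=A_{v\otimes x_\nu}[T_n],$$
and (5.1) gives $|A_{v'\otimes v^0}[T_{n'}]|\leq\|v^0\|$ for all $n'$.

For $i$ large, consider
$$g(\tau)=\sum_{n'}A_{v'\otimes v^0}[T_{n'}]\,e^{2\pi\sqrt{-1}\,4^in'\tau}.$$
Up to rescaling, this is the zeroth component in the theta decomposition of the Jacobi form $\phi_1$ of $v'\otimes v^0$. The index lattice of $\phi_1$ has $2$-power level, and $\phi_1$ is invariant under the matrices in $\Gamma_1(4)$ whose off-diagonal entries are divisible by $4^i$.

By the transformation law of theta series, $g$ is a cusp form of weight $\kappa+\frac12$ on $\Gamma_0(16^i)$, with a character of order at most two. It is supported on $2^j(D_0+8\mathbf Z)$ for some $j$ with $2^jD_0\in D\mathbf Q^{\times2}$. By hypothesis it lies in the space $\mathcal E$ of Lemma 3.1, and $\|g\|\leq\|v^0\|$.

*Comparison with the Hecke operator.* Let $F$ be a translate of $v'\otimes v^0$ by a monomial in the $U_p$. Every component of the rational element $\alpha(p^*)$ away from $p$ fixes $F$. Therefore
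$$A_{U_pF}[T_{n'}]=A_F[T_{p^2n'}].$$
The middle term of (3.1) vanishes at indices divisible by $p$. It follows that $A_{v'\otimes x_\nu}[T_n]$ is the coefficient of $\mathbf T^\nu g$ at $4^inD_0^{2\nu}$. By Lemma 3.1, its absolute value is at most $2^{-\nu}\|v^0\|$. ∎

*Proof of Proposition 5.1.* The conclusions of Lemmas 5.3 and 5.4 are incompatible for large $\nu$. So the hypothesis of Lemma 5.4 is false. ∎

*Proof of Theorem 1.4.* Choose $v_2\in\rho_2$ with non-zero image in the given Jacquet module. Apply $e_\Omega$, for a neighborhood $\Omega$ of the given vector on which $q$ takes values in $D\mathbf Q_2^{\times2}$. The form $e_\Omega v_2\otimes v^0$ is non-zero, so it has a non-zero coefficient at some $(b,c,n)\in\Omega$.

Apply Lemma 2.3 to $\phi_b$, with $L_1=0$, at each odd prime dividing $b$ in turn. This gives a non-zero coefficient at an index in $\Omega$ which is primitive at all odd primes. Now apply Proposition 5.1, with $S$ the set of primes dividing $D_0$. ∎

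## 6. The Fourier-Jacobi Expansion of Modular Forms on $G$

From now on $G$ has type $E_n$.

### 6.1. The Orthogonal Fourier-Jacobi Coefficient

Let $R=M_RN_R$ be the orthogonal parabolic subgroup of [P2]. Its unipotent radical is two-step nilpotent. All the $w_n$ determine the same non-degenerate character of the center of $N_R$, corresponding to $e_{22}+e_{33}$.

The stabilizer of this character in $M_R^{\rm der}$ is the group $G'$ for which $V_0$ is a sum of $\dim C+1$ squares. The two subgroups that we have called $\mathrm{SL}_2$ coincide. Let $\omega=\mathcal S(X)$ be the Weil representation of $G'\ltimes N_R$.

We use [P2, Theorems 1.2 and 7.12], in the following form. For a suitable archimedean Schwartz function, integrating $v\in\pi$ against the theta function of $\Phi\in\mathcal S(X(\mathbf A_f))$ over $N_R(\mathbf Q)\backslash N_R(\mathbf A)$ gives a holomorphic cusp form $\mathcal D(v\otimes\Phi)$ of weight $\ell-\dim C$ on $G'$. With appropriate signs in the coordinates, its coefficient at $T_n$ is a non-zero multiple of
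$$\int_{\mathbf A_f}\int_{X(\mathbf A_f)}\Lambda_{y(s)xv}[w_n]\,\Phi(x)\,dx\,ds.\tag{6.1}$$
Here $y(s)$ parametrizes the root subgroup in the center of $N_R$ that is not contained in $N$.

The map $\mathcal D$ is $G'(\mathbf A_f)$-equivariant and factors through the modules $\mathcal R_p=(\pi_p\otimes\omega_p)_{N_R}$. The local form of (6.1) defines a map
$$\iota_n:\mathcal R_p\longrightarrow(\pi_p)_{w_n}.$$
It has the following properties.

**(a)** It induces an isomorphism $(\mathcal R_p)_{T_n}\simeq(\pi_p)_{w_n}$. Indeed, the integral over $X$ identifies $\mathcal R_p$ with the twisted coinvariants of $\pi_p$ under the inverse image in $N_R$ of the opposite Lagrangian. The integral over $s$ is then the root exchange isomorphism [GRS, Lemma 2.2].

**(b)** Given $r\in\mathcal R_p$, there is $u\in\pi_p$ such that, for all $n$ and all $t\in\mathbf Z_p^\times$, the element $\iota_n(\alpha(t)r)$ is a non-zero multiple of the image of $\alpha(t)u$. Indeed, $y(s)w_n$ has a coordinate $\pm s$, so the integrals may be taken over compact sets independent of $n$. Also, $\alpha(t)$ normalizes $X$ and the group of the $y(s)$.

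**(c)** If $p$ is odd and $\pi_p$ is unramified, then $\iota_n(v^0\otimes v^0)$ is the image of $v^0$. This is because only integral $x$ and $s$ contribute.

### 6.2. The Fourier-Jacobi Module of a Principal Series

Let $p$ be odd. Choose a non-zero element $\Delta_p$ of the spherical Hecke algebra of $G'(\mathbf Q_p)$ which vanishes at every Satake parameter where the unramified induced representation is reducible.

**Lemma 6.1.** *Suppose that $\pi_p$ is a principal series. Then there are a spherical vector $r_0\in\mathcal R_p$ and an element $g\in G'(\mathbf Q_p)$ with $\iota_1(g\Delta_pr_0)\neq0$.*

*Proof.* Write $\pi_p$ as induced from a character $\chi$ of the Borel subgroup opposite to the standard one. The center of $G'$ is generated by one of the three central involutions $\epsilon$ of the long root subgroup $\mathrm{Spin}_8\subset G$. These involutions are conjugate under the Weyl group, and their product is $1$. Replacing $\chi$ by a conjugate, we may assume $\chi(\epsilon)=1$.

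The sections supported on the open $R$-orbit give an embedding $I\otimes\omega_p\subset\mathcal R_p$, where $I$ is the representation of $M_R(\mathbf Q_p)$ induced from $\chi$.

Let $B'=T'N''$ be a Borel subgroup of $G'$ over $\mathbf Q_p$. It has an open orbit on the flag variety of $M_R$, with stabilizer $\{1,\epsilon\}$. This is the usual open orbit for $\mathrm{SO}_{m+2}\subset\mathrm{SO}_{m+3}$ [GP]. Also, $B'$ preserves a Lagrangian subspace. Evaluation at $0$ in the corresponding Schrödinger model of $\omega_p$ is a $B'$-eigenfunctional on which $\epsilon$ acts trivially.

Consequently $C_c^\infty(T'(\mathbf Q_p)/\{1,\epsilon\})$ is a subquotient of the Jacquet module $(\mathcal R_p)_{N''}$. So is every unramified character of $T'(\mathbf Q_p)$.

Choose such a character whose induced representation $I'$ has non-zero $\Delta_p$-eigenvalue. It is a subquotient of the Jacquet module of some finitely generated $\mathcal R'\subset\mathcal R_p$. That Jacquet module is finitely generated, so by Nakayama's lemma the character is a quotient of it. Frobenius reciprocity gives a surjection $\mathcal R'\to I'$.

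Let $r_0$ be a spherical lift of the spherical vector of $I'$. The open Bruhat cell shows that $I'_{T_1}\neq0$. Since $I'$ is irreducible, some $g\Delta_pr_0$ has non-zero image in $I'_{T_1}$. We conclude by (a) and the exactness of twisted Jacquet functors. ∎

### 6.3. Proofs of the Main Results

*Proof of Theorem 1.1.* Suppose that $K$ occurs in $\pi_2$, and let $S$ be the set of odd primes at which $\pi$ or $K$ ramifies.

For $p\in S$, take $r_p=g\Delta_pr_0$ from Lemma 6.1, and let $u_p\in\pi_p$ correspond to it under (b). Choose $u_2\in\pi_2$ with non-zero image in $(\pi_2)_{w_D}$. Apply Proposition 4.1 to $u=u_2\otimes(\otimes_{p\in S}u_p)\otimes v^0$, with $n_2=D$ and $n_p=1$ for $p\in S$. We obtain
$$\Lambda_{g_2\alpha(t)u}[w_n]\neq0,\qquad n\in D\mathbf Q_2^{\times2}.$$

By (a), we may choose $r_2\in\mathcal R_2$ such that $\iota_n(r_2)$ is the image of $g_2\alpha(t_2)u_2$. By (6.1), (b) and (c), the cusp form
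$$\mathcal D\Big(r_2\otimes\bigotimes_{p\in S}\alpha(t_p)r_p\otimes(v^0\otimes v^0)\Big)$$
has a non-zero coefficient at $T_n$. The same is true of its projection $F$ to some irreducible summand $\rho$ of the image of $\mathcal D$.

The form $F$ is spherical outside $S\cup\{2\}$, and $T_n\in\mathcal T$. For $p\in S$, the representation $\rho_p$ contains a spherical vector that is not killed by $\Delta_p$. It is therefore an unramified principal series.

The space $V_0\oplus\langle D\rangle$ has dimension at least $6$ in types $E_7$ and $E_8$. In type $E_6$ it is $\langle1,1,1,D\rangle$, and $D$ is not a $2$-adic square. In every case it is isotropic over $\mathbf Q_2$.

Proposition 5.1 now gives a form in the image of $\mathcal D$ with a non-zero coefficient at $T_{n'}$, where $n'\in D\mathbf Q^{\times2}$. By (6.1), $\Lambda_v[w_{n'}]\neq0$ for some $v\in\pi$. ∎

*Proof of Corollary 1.2.* We have $G(\mathbf A_f)=N(\mathbf A_f)M(\mathbf Q)G(\widehat{\mathbf Z})$, and $M(\mathbf Q)$ multiplies $Q$ by squares. So the vanishing hypothesis holds for every translate of $\varphi$.

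If $\varphi\neq0$, let $\pi$ be an irreducible submodule of the span of these translates. Then $K$ does not occur in $\pi$. For $p\mid2D$, the representation $\pi_p$ is a tempered spherical representation of a split adjoint group, and so is a principal series [Ke]. The open Bruhat cell shows that $K$ occurs in $\pi_2$. This contradicts Theorem 1.1. ∎
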